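\documentclass[12pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{mathrsfs}
\usepackage[colorlinks=true]{hyperref}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\G}{\mathscr{G}}
\newcommand{\PP}{\mathscr{P}}
\newcommand{\SU}{\operatorname{SU}}
\newcommand{\map}{\operatorname{map}}

\title[Infiniteness of $A_\infty$-types by counting]{A counting proof of the infiniteness of $A_\infty$-types of gauge groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 57S05; Secondary 55P48, 55R35}
\keywords{gauge group, $A_\infty$-type, mapping space, lens space}

\begin{document}

\begin{abstract}
Let $G$ be a compact connected simple Lie group. Kishimoto and Tsutaya proved that if a sphere carries infinitely many principal $G$-bundles, then their gauge groups have infinitely many $A_\infty$-types. We give a short and elementary proof, by counting the homotopy classes of maps from a skeleton of $B\Z/p$ to the classifying space of a gauge group. Over spheres of dimension at least three, the proof applies to every compact connected Lie group.
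\end{abstract}

\maketitle

\baselineskip 16pt

\section{Introduction}

Let $G$ be a compact connected Lie group. The automorphisms of a principal $G$-bundle $P$ over a space $K$ form a topological group $\G(P)$, the \textit{gauge group} of $P$. How many different gauge groups occur for given $G$ and $K$ depends on how much of the multiplication one remembers. For $G=\SU(2)$ and $K=S^4$, Kono \cite{K} found just six homotopy types. For any finite complex $K$, Crabb and Sutherland \cite{CS} showed that the number of H-types is finite, and Tsutaya \cite{Ts1} showed the same for $A_n$-types with $n<\infty$. The situation changes for $A_\infty$-types, that is, for the homotopy types of the classifying spaces $B\G(P)$. Infinitely many of these occur for $G=\SU(2)$ and $K=S^4$ by work of Masbaum \cite{Ma}, and this case was studied further by Tsukuda \cite{Tk} (see also \cite{Ts2}). Kishimoto and Tsutaya \cite{KT} then proved infiniteness for all simple $G$ and all spheres that carry infinitely many bundles. The purpose of this paper is to give an elementary proof of their theorem, in the following slightly more general form.

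\begin{theorem}
\label{main}
Let $G$ be a compact connected Lie group, and assume that $G$ is simple or that $d\ge 3$. If there are infinitely many isomorphism classes of principal $G$-bundles over $S^d$, then their gauge groups have infinitely many $A_\infty$-types.
\end{theorem}

Some assumption is needed, since all the circle bundles over $S^2$ have gauge group $\map(S^2,S^1)$. What we actually prove is that the components of $\map(S^d,BG)$ have infinitely many weak homotopy types.

We keep the overall plan of \cite{KT}: a highly divisible bundle resembles the trivial one, while Steenrod operations prevent a given bundle of infinite order from doing so. The resemblance is measured by extending maps $S^d\vee Y\to BG$ over $S^d\times Y$, as in \cite{Tk,KK,KT}, where $Y$ is a projective space of $G$. The main difficulty in \cite{KT} is that an abstract equivalence of gauge groups need not respect the evaluation maps to $G$. It is overcome there by a rigidity theorem for $A_n$-self-maps of $G_{(p)}$, which rests on the Adams--Wilkerson theory of unstable algebras and on the simplicity of $G$.

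We avoid this difficulty by choosing $Y$ with finite reduced homology. The set $[Y,B\G(P)]$ is then finite, and its cardinality, which does not refer to any evaluation map, detects the failure to extend. Counting maps from test objects is a familiar way to tell finite structures apart (cf.\ Lov\'asz \cite{Lo}). The failure to extend is shown in \cite{KT} by applying Lannes' $T$-functor to an elementary abelian $p$-subgroup of a maximal torus. We also restrict to a $p$-subgroup of the torus, but a cyclic one suffices, and the $T$-functor is replaced by a direct computation with $\PP^1$. No localization or fiberwise $A_n$-theory is needed, and no result of \cite{KT} is used. We do not reprove the additional statements on $p$-local $A_n$-types obtained there.

\section{Preliminaries}

We fix notation and state the classical facts that we use. From now on $G$ is any compact connected Lie group. Thus $BG$ is simply connected, and its homotopy groups are finitely generated \cite{Se}.

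\subsection{Classifying spaces of gauge groups}

We write $[Y,X]$ for the set of free homotopy classes of maps $Y\to X$, and $\map_0(Y,X)$ for the space of based maps. Principal $G$-bundles over $S^d$ are classified by $[S^d,BG]=\pi_d(BG)$. For $\alpha\in\pi_d(BG)$, let $P_\alpha$ be the corresponding bundle and let $X_\alpha$ be the corresponding path component of $\map(S^d,BG)$.

By \cite{G} and \cite[Proposition 2.4]{AB}, the space $B\G(P_\alpha)$ is weakly equivalent to $X_\alpha$. An $A_\infty$-equivalence of topological groups induces a weak equivalence of their classifying spaces \cite{St,Fu}. Hence \textit{if $\G(P_\alpha)$ and $\G(P_\beta)$ have the same $A_\infty$-type, then $X_\alpha$ and $X_\beta$ are weakly equivalent.} This is all that we need to know about $A_\infty$-maps.

\subsection{Cohomology of $BG$}

Let $T$ be a maximal torus of $G$, and write $H^*(BT;\Z)=\Z[x_1,\ldots,x_\ell]$ with $|x_j|=2$. By restriction to $BT$, a class $y\in H^{2n}(BG;R)$, for $R=\Z,\Q$ or $\Z/p$, determines a homogeneous polynomial of degree $n$ in $x_1,\ldots,x_\ell$. When we evaluate or differentiate $y$, we mean this polynomial.

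\begin{theorem}[Borel \cite{B}]
\label{Borel}
There are classes $y_i\in H^{2n_i}(BG;\Z)$, $1\le i\le\ell$, such that
$$H^*(BG;R)=R[y_1,\ldots,y_\ell]$$
for $R=\Q$, and for $R=\Z/p$ whenever the prime $p$ is sufficiently large. The restriction $H^*(BG;\Q)\to H^*(BT;\Q)$ is injective.
\end{theorem}

We note two consequences. First, the map $(y_1,\ldots,y_\ell)\colon BG\to\prod_iK(\Z,2n_i)$ is a rational equivalence. So if $\alpha\in\pi_d(BG)$ has infinite order, then $\alpha^*y_i\ne0$ for some $i$. Second, the polynomials $y_1,\ldots,y_\ell$ are algebraically independent over $\Q$, so by the Jacobian criterion \cite[Section 3.10]{H},
$$J=\det\left(\frac{\partial y_i}{\partial x_j}\right)\in\Z[x_1,\ldots,x_\ell]$$
is a non-zero polynomial.

Finally, for an odd prime $p$ the Steenrod operation $\PP^1$ is a derivation which raises two-dimensional classes to the $p$-th power. On $H^*(BT;\Z/p)$ it is therefore given by
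\begin{equation}
\label{P1}
\PP^1=\sum_{j=1}^\ell x_j^p\frac{\partial}{\partial x_j}.
\end{equation}

\section{Proof of Theorem \ref{main}}

Let $d\ge3$. By a \textit{test complex} we mean a connected finite complex $Y$, with a base vertex, such that $\widetilde{H}_*(Y;\Z)$ is finite. For such a $Y$ we put
$$N_Y(\alpha)=\bigl|[Y,X_\alpha]\bigr|,$$
which depends only on the weak homotopy type of $X_\alpha$. We say that $\alpha\in\pi_d(BG)$ is \textit{compatible} with a map $f\colon Y\to BG$ if there is a map $\mu\colon S^d\times Y\to BG$ whose restrictions to the two factors are homotopic to $\alpha$ and $f$.

The proof has two steps. In the first we show that the equality $N_Y(\alpha)=N_Y(0)$ holds for all sufficiently divisible $\alpha$, and that it forces $\alpha$ to be compatible with every map $Y\to BG$. In the second we construct, for each $\alpha$ of infinite order, a map from a test complex with which $\alpha$ is not compatible. We begin with a standard finiteness statement.

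\begin{lemma}
\label{finite}
If $Y$ is a test complex, then $\pi_i(\map_0(Y,BG),f)$ is finite for every $i\ge0$ and every based map $f$.
\end{lemma}

\begin{proof}
This set consists of the homotopy classes, relative to $S^i\vee Y$, of maps $S^i\times Y\to BG$ which are constant on $S^i$ and equal to $f$ on $Y$. As $BG$ is simply connected, obstruction theory bounds their number by the product over $j$ of the orders of the groups
$$H^j(S^i\times Y,S^i\vee Y;\pi_j(BG))\cong\widetilde{H}^{j-i}(Y;\pi_j(BG)).$$
These groups are finite, and they vanish for $j>i+\dim Y$.
\end{proof}

\begin{proposition}
\label{count}
Let $Y$ be a test complex.
\begin{enumerate}
\item There is an integer $r\ge1$ such that $N_Y(r\beta)=N_Y(0)$ for all $\beta\in\pi_d(BG)$.
\item If $N_Y(\alpha)=N_Y(0)$, then $\alpha$ is compatible with every map $Y\to BG$.
\end{enumerate}
\end{proposition}

\begin{proof}
Put $M=\map(Y,BG)$, and consider the evaluation fibration
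$$\map_0(Y,BG)\to M\xrightarrow{\omega}BG.$$
Choose a based map $f$ in each component of $M$, and write
$$\Gamma_f=\pi_1(M,f),\qquad A_f=\pi_d(M,f),\qquad\omega_f=\omega_*\colon A_f\to\pi_d(BG).$$
Since $BG$ is simply connected, Lemma \ref{finite} and the homotopy exact sequence show that there are finitely many $f$, that $\Gamma_f$ is finite, and that $\omega_f$ has finite kernel and finite cokernel. The group $\Gamma_f$ acts on $A_f$ by automorphisms, and $\omega_f$ is constant on orbits.

By the exponential law, $[Y,X_\alpha]$ is in bijection with the set of free homotopy classes of maps $S^d\to M$ whose composite with $\omega$ is homotopic to $\alpha$. Those lying in the component of $f$ correspond to the $\Gamma_f$-orbits in the finite set $\omega_f^{-1}(\alpha)$. Burnside's orbit counting lemma now gives
\begin{equation}
\label{Burnside}
N_Y(\alpha)=\sum_f\frac{1}{|\Gamma_f|}\sum_{g\in\Gamma_f}\bigl|\omega_f^{-1}(\alpha)\cap A_f^g\bigr|,
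\end{equation}
where $A_f^g$ is the subgroup of elements fixed by $g$. The set $\omega_f^{-1}(\alpha)\cap A_f^g$ is either empty or a coset of the finite group $\omega_f^{-1}(0)\cap A_f^g$. So each term of \eqref{Burnside} is either zero or equal to the corresponding positive term of $N_Y(0)$. It follows that
\begin{equation}
\label{criterion}
N_Y(\alpha)=N_Y(0)\iff\alpha\in\omega_f(A_f^g)\text{ for all }f\text{ and all }g\in\Gamma_f.
\end{equation}

(1) Let $r$ be the product of the numbers $|\Gamma_f|\cdot|\operatorname{Coker}\omega_f|$. Given $\beta$ and $f$, there is $a\in A_f$ with $\omega_f(a)=(r/|\Gamma_f|)\beta$. The element $\sum_{h\in\Gamma_f}h\cdot a$ is fixed by every $g\in\Gamma_f$, and $\omega_f$ sends it to $r\beta$. So \eqref{criterion} applies.

(2) By \eqref{criterion} with $g=1$, for each $f$ there is $a\in A_f$ with $\omega_f(a)=\alpha$. The adjoint $S^d\times Y\to BG$ of $a$ shows that $\alpha$ is compatible with $f$, and hence with every map homotopic to $f$.
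\end{proof}

We turn to the second step, where the assumption $d\ge3$ is essential.

\begin{proposition}
\label{incompatible}
If $\alpha\in\pi_d(BG)$ has infinite order, then there are a test complex $Y$ and a map $f\colon Y\to BG$ with which $\alpha$ is not compatible.
\end{proposition}

\begin{proof}
Let $u$ generate $H^d(S^d;\Z)$. After renumbering the $y_i$, we have $\alpha^*y_1=ku$ with $k\ne0$. Thus $d=2m$, where $m=n_1\ge2$. Choose $\xi\in\Z^\ell$ with $J(\xi)\ne0$. Then choose a prime $p$ which is large enough for Theorem \ref{Borel}, exceeds every $n_i$, and does not divide $kJ(\xi)$. For the rest of the proof, cohomology has coefficients in $\Z/p$.

Let $Y$ be the $4p$-skeleton of the infinite lens space $B\Z/p$, with its usual structure of one cell in each dimension. The cellular boundary of each positive even dimension is multiplication by $p$, so $Y$ is a test complex. For $0\le n\le2p$, the group $H^{2n}(Y)$ has basis $t^n$, where $t$ is the pullback of the standard generator of $H^2(BS^1)$ under $Y\subset B\Z/p\to BS^1$. Let $f$ be the composite
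$$Y\to BS^1\to BT\to BG,$$
in which the middle map is induced by the homomorphism $S^1\to T$ with weights $\xi_1,\ldots,\xi_\ell$. Then $x_j$ pulls back to $\xi_jt$, and so $f^*y=y(\xi)t^n$ for $y\in H^{2n}(BG)$.

Suppose that $\mu\colon S^{2m}\times Y\to BG$ restricts to $\alpha$ and $f$ up to homotopy. For $y\in H^{2n}(BG)$ with $n\le2p$, the K\"unneth formula defines $D(y)\in\Z/p$ by
$$\mu^*y=y(\xi)\,t^n+D(y)\,ut^{n-m},$$
where $D(y)=0$ and the last term is omitted if $n<m$. We have $D(y_1)=k$. Since $\mu^*$ is a ring homomorphism and $u^2=0$, the function $D$ is linear in each dimension and satisfies
$$D(yz)=D(y)z(\xi)+y(\xi)D(z)\qquad\text{for }|yz|\le4p.$$
As $J(\xi)$ is invertible mod $p$, we can solve a linear system to find a differential operator $\delta=\sum_j\eta_j\,\partial/\partial x_j$, with constant coefficients $\eta_j\in\Z/p$, such that $(\delta y_i)(\xi)=D(y_i)$ for all $i$. The function $y\mapsto(\delta y)(\xi)$ obeys the same product rule as $D$, and the $y_i$ generate $H^*(BG)$. Therefore
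\begin{equation}
\label{derivative}
D(y)=(\delta y)(\xi)\qquad\text{for }|y|\le4p.
\end{equation}

The class $\PP^1y_1$ has dimension $2(m+p-1)\le4p$, and we compute $D(\PP^1y_1)$ in two ways. Since $\PP^1u=0$, naturality gives
$$\mu^*\PP^1y_1=\PP^1\bigl(y_1(\xi)t^m+ku\bigr)=m\,y_1(\xi)\,t^{m+p-1},$$
so $D(\PP^1y_1)=0$. On the other hand $\delta(x_j^p)=0$, so $\delta$ commutes with the operator \eqref{P1}. Using \eqref{derivative}, the congruence $\xi_j^p\equiv\xi_j$, and Euler's identity for the homogeneous polynomial $\delta y_1$ of degree $m-1$, we get
$$D(\PP^1y_1)=\sum_{j=1}^\ell\xi_j^p\,\frac{\partial(\delta y_1)}{\partial x_j}(\xi)=(m-1)(\delta y_1)(\xi)=(m-1)k.$$
This is non-zero in $\Z/p$, because $0<m-1<p$ and $p\nmid k$. Hence $\mu$ cannot exist.
\end{proof}

The two steps together give the following.

\begin{theorem}
\label{separation}
Let $d\ge3$, and let $\alpha\in\pi_d(BG)$ have infinite order. Then there is an integer $r\ge1$ such that $X_\alpha$ is not weakly equivalent to $X_{r\beta}$ for any $\beta\in\pi_d(BG)$.
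\end{theorem}

\begin{proof}
Take $Y$ from Proposition \ref{incompatible}, and take $r$ from Proposition \ref{count}(1) for this $Y$. By Proposition \ref{count}(2), we have $N_Y(\alpha)\ne N_Y(0)=N_Y(r\beta)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
If $G$ is simple, then $\pi_1(G)$ is finite, so there are only finitely many principal $G$-bundles over $S^d$ for $d\le2$. Thus $d\ge3$ in either case. The group $\pi_d(BG)$ is infinite and finitely generated, so it contains an element $\alpha_1$ of infinite order. Define inductively $\alpha_{i+1}=r_i\alpha_i$, where $r_i$ is the integer which Theorem \ref{separation} provides for $\alpha_i$. Each $\alpha_i$ has infinite order. For $j>i$ the element $\alpha_j$ is divisible by $r_i$, so $X_{\alpha_i}$ and $X_{\alpha_j}$ are not weakly equivalent. By Section 2.1, the gauge groups $\G(P_{\alpha_1}),\G(P_{\alpha_2}),\ldots$ have pairwise distinct $A_\infty$-types.
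\end{proof}

\end{document}
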